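\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Rm}{Remark}
\newtheorem{OP}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\p}{\partial}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{The optimal energy gain for gluing instantons in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
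\maketitle

\begin{abstract}
Let $A$ be a smooth $SU(2)$-connection on $\R^4$, let $k\ge1$ and $0<\tau<1$. We show that the infimum of the Yang-Mills energy over the connections which agree with $A$ outside $B_\rho$, are self-dual in $B_{\tau\rho}$ and carry $k$ additional units of charge is
$$YM(A)+8\pi^2k-\pi^2\,\frac{\Gamma_k-\tau^4|P_-F_A(0)|^2}{1-\tau^4}\,\rho^4+O(\rho^5),$$
where $\Gamma_k$ is an explicit function of the signed singular values of $P_-F_A(0)$. No assumption is made on $F_A(0)$. We also find the optimal constant and the optimal range of $\tau$ in the gluing theorem of Martinazzi and Rivi\`ere, and we answer their question on thin gluing regions: one or two instantons are not enough in general, and three always are. Finally we prove that smooth Yang-Mills connections in dimension five admit no small strict dipoles.
\end{abstract}

\section{Introduction}

When a variational problem loses compactness by bubbling, one finds minimizers in a new topological class by showing that a bubble can be added for strictly less than its own energy. For questions of regularity one also needs the size of the deficit, and the amount of room that the gluing takes. We determine both for the Yang-Mills energy in dimension four.

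\subsection{The Brezis-Coron construction and its Yang-Mills counterpart}

Brezis and Coron \cite{BC} showed that the degree of a map from a planar domain into $S^2$ can be changed inside a disk of radius $\rho$, centred at a point where the gradient does not vanish, at the price $8\pi-c\rho^2$; see also Jost \cite{Jo}. Kuwert \cite{Ku} later did this with a map which is conformal on the whole disk and is joined to the original one across an annulus of width $\rho^{3/2}$.

Let now $A$ be a smooth $SU(2)$-connection on $\R^4$ of finite energy, and write
$$YM(A)=\int_{\R^4}|F_A|^2\,dx^4,\qquad c_2(A)=\int_{\R^4}\tr(F_A\wedge F_A).$$
We denote by $P_\pm$ the projections onto self-dual and anti-self-dual forms, and by $B_\rho$ the open ball of radius $\rho$ centred at $0$. For an integer $k\ge1$, a \emph{$k$-insertion in $B_\rho$} is a smooth connection $\hat A$ which is gauge equivalent to $A$ on $\R^4\setminus B_\rho$ and has $c_2(\hat A)=c_2(A)-8\pi^2k$. Its \emph{gain} is
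$$\GG(\hat A):=YM(A)+8\pi^2k-YM(\hat A).$$
Insertions with positive gain were first built by Taubes \cite{T1}, with a gluing region that spans many scales. Martinazzi and Rivi\`ere \cite[Theorem 1]{MR} obtained a gluing region of fixed shape, as in \cite{BC}. They assume
\begin{equation}\label{hyp}
F_A(0)\neq0,\qquad |P_+F_A(0)|\le|P_-F_A(0)|.
\end{equation}
For some $\tau\in(0.3,0.4)$, some universal $\ve_0>0$ and all small $\rho$, they produce a $1$-insertion in $B_\rho$ which in $B_{\tau\rho}$ is a concentrated basic instanton
$$SD_\lambda=\im\,\frac{\lambda^2x\,d\bar x}{1+\lambda^2|x|^2},$$
and which satisfies
\begin{equation}\label{MRest}
\GG(\hat A)\ge\ve_0|F_A(0)|^2\rho^4 .
\end{equation}
They note that their method needs a condition like \eqref{hyp} and fails for $\tau=1/2$. They also ask whether Kuwert's construction has an analogue \cite[Open Problem 4]{MR}.

\subsection{Optimal insertion of instantons in dimension $4$}

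The form $P_-F_A(0)$ is a $3\times3$ matrix in orthonormal bases of $su(2)$ and of the anti-self-dual forms. We orient these bases so that $d\bar x\wedge dx$ has positive determinant. Let $\sigma_1\ge\sigma_2\ge|\sigma_3|$ be the singular values of the matrix, where $\sigma_3$ is given the sign of the determinant, and set
\begin{equation}\label{Gamma}
\Gamma_1=\frac{(\sigma_1+\sigma_2+\sigma_3)^2}{3},\qquad
\Gamma_2=\sigma_1^2+\frac{(\sigma_2+\sigma_3)^2}{2},\qquad
\Gamma_k=\sigma_1^2+\sigma_2^2+\sigma_3^2\quad(k\ge3).
\end{equation}
Since $\sigma_2+\sigma_3\ge0$ and $3\sigma_1^2\ge|P_-F_A(0)|^2$, we have
\begin{equation}\label{Gammalow}
\Gamma_1\ge\tfrac19|P_-F_A(0)|^2,\qquad \Gamma_2\ge\tfrac13|P_-F_A(0)|^2,\qquad \Gamma_3=|P_-F_A(0)|^2,
\end{equation}
with equalities when $\sigma_1=\sigma_2=-\sigma_3$. Our main result is the following.

\begin{Th}\label{th1}
Let $A$ be any smooth $SU(2)$-connection on $\R^4$ of finite energy, let $k\ge1$ and $0<\tau<1$. The supremum of the gain over all $k$-insertions in $B_\rho$ which are self-dual in $B_{\tau\rho}$ is
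\begin{equation}\label{main1}
\pi^2\,\frac{\Gamma_k-\tau^4|P_-F_A(0)|^2}{1-\tau^4}\,\rho^4+O(\rho^5)\qquad\text{as }\rho\to0 .
\end{equation}
The same formula holds if $\hat A$ is required to be, in $B_{\tau\rho}$, the restriction of a self-dual instanton on $S^4$ of charge at most $k+6$. The supremum over all $k$-insertions in $B_\rho$, with no further constraint, is $\pi^2\Gamma_k\rho^4+o(\rho^4)$.
\end{Th}

Thus $P_+F_A(0)$ plays no role. If $P_-F_A(0)\neq0$, then for every $\tau<1/\sqrt3$ there is a $1$-insertion, self-dual in $B_{\tau\rho}$, with
$$\GG(\hat A)\ge\pi^2\,\frac{\frac19-\tau^4}{1-\tau^4}\,|P_-F_A(0)|^2\rho^4-O(\rho^5),$$
and neither the constant nor the range of $\tau$ can be improved. For $k=2$ the corresponding range is $\tau<3^{-1/4}$, and for $k\ge3$ it is $\tau<1$.

The instantons in Theorem \ref{th1} have $k$ units of charge inside the ball. The remaining units lie far outside, and their tails reproduce $P_+F_A(0)$. If one insists on $SD_\lambda$, as in \cite{MR}, then $P_+F_A(0)$ does enter.

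\begin{Th}\label{th2}
Let $A$ be as in Theorem \ref{th1} and $0<\tau<1$. The supremum of the gain over all $1$-insertions in $B_\rho$ which are gauge equivalent in $B_{\tau\rho}$ to $SD_\lambda$, for some $\lambda\ge(\tau\rho)^{-1}$, is
\begin{equation}\label{main2}
\pi^2\,\frac{\Gamma_1-\tau^4|F_A(0)|^2}{1-\tau^4}\,\rho^4+O(\rho^5)\qquad\text{as }\rho\to0 .
\end{equation}
\end{Th}

The condition on $\lambda$ says that at least half of the energy of $SD_\lambda$ lies in $B_{\tau\rho}$.

\begin{Rm}
Under \eqref{hyp} we have $\Gamma_1\ge\frac1{18}|F_A(0)|^2$, and equality can occur. So in the class of Theorem \ref{th2}, estimate \eqref{MRest} can be achieved with a universal $\ve_0>0$ exactly when $\tau<18^{-1/4}\approx0.485$, and the supremum of the admissible constants is
$$\ve_0(\tau)=\pi^2\,\frac{\frac1{18}-\tau^4}{1-\tau^4}.$$
In particular the failure at $\tau=1/2$ observed in \cite{MR} occurs for every interpolation. If $P_+F_A(0)$ is left unrestricted, no fixed $\tau$ works in this class.
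\end{Rm}

\begin{Rm}
Reversing the orientation gives the corresponding results for anti-self-dual instantons.
\end{Rm}

We turn to thin gluing regions. For $a>1$, let $g_k(\rho,a)$ be the supremum of the gain over the $k$-insertions in $B_{\rho+\rho^a}$ which are self-dual in $B_\rho$. Open Problem 4 of \cite{MR} asks whether, for some $a>1$, the quantity $g_1(\rho,a)$ is at least a multiple of $|P_-F_A(0)|^2\rho^4$. (The multiple printed there is $4\pi^2/\sqrt3$. By \eqref{gain} below no multiple above $\pi^2$ is possible, so we allow any positive one.)

\begin{Th}\label{th3}
Let $A$ be as in Theorem \ref{th1}.
\begin{itemize}
\item[i)] Suppose that $k\ge3$, or $k=2$ and $\sigma_2=\sigma_3$, or $k=1$ and $\sigma_1=\sigma_2=\sigma_3$. Then for $1<a<3$
$$g_k(\rho,a)=\pi^2|P_-F_A(0)|^2\rho^4+O(\rho^{4+\delta}),\qquad\delta=\min\{a-1,3-a\}.$$
\item[ii)] In all other cases $\rho^{-4}g_k(\rho,a)\to-\infty$ as $\rho\to0$, for every $a>1$.
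\item[iii)] There is a connection $A$ with $\sigma_1=\sigma_2=\sigma_3>0$ such that $g_k(\rho,a)\le0$ for $k\in\{1,2\}$, all $a\ge3$ and all small $\rho$.
\end{itemize}
\end{Th}

So the answer to the problem is yes if $P_-F_A(0)$ is a positive multiple of a rotation, and no otherwise. With three instantons it is always yes. We do not know the optimal exponent in that case.

\begin{OP}
Given $a\ge3$, is there a $k$ such that $g_k(\rho,a)=\pi^2|P_-F_A(0)|^2\rho^4+o(\rho^4)$ for every $A$?
\end{OP}

The proofs rest on one piece of linear algebra. The space containing $P_-F_A(0)$ is isometric to the space of traceless symmetric $4\times4$ matrices. Under this isometry, the possible tails of $k$ instantons are the traceless parts of the nonnegative matrices of rank at most $k$. We realize all these tails by ADHM data \cite{ADHM}. Conversely, to an \emph{arbitrary} insertion with small anti-self-dual curvature we attach the Gram matrix of four harmonic spinors, and the index theorem bounds its rank by $k$. No description of how the insertion concentrates is needed.

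Besides \cite{MR}, the closest work is that of Isobe and Marini \cite{IM1,IM2} on the Dirichlet problem. The square of a signed sum of singular values appears in \cite{IM2} as the reduced energy of one bubble for small boundary data, so the expression $\Gamma_1$, in the problem without $\tau$, is due to them. Cancelling anti-self-dual curvature by means of several small instantons is an idea of Taubes \cite{T2}, see also Donaldson \cite{Do}. ADHM data for well separated instantons go back to Christ, Weinberg and Stanton \cite{CWS}. For exact instantons, harmonic spinors are the basis of the inverse ADHM construction \cite{CG,DK}, and the way we use their positivity is modelled on Witten's proof of the positive mass theorem \cite{Wi}. The recent papers \cite{WY,Ga} study the interaction of a bubble with a background for a different purpose, namely to obstruct the bubbling of exact Yang-Mills fields.

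\subsection{Dipoles in dimension $5$}

The motivation of \cite{MR} was to insert into a five-dimensional connection a pair of topological singularities at distance $h$, at a cost strictly below $8\pi^2h$. Strict dipoles of this kind underlie Rivi\`ere's everywhere discontinuous harmonic maps \cite{Ri}, and the same route was proposed for Yang-Mills fields in \cite{PR}. A scaling argument in \cite{MR} indicates that closing the dipole costs more than the insertion gains. We confirm this for all competitors, when the background is a smooth Yang-Mills connection.

\begin{Th}\label{th4}
There is a universal $c_0>0$ with the following property. Let $A$ be a smooth Yang-Mills connection on $Z=\overline{B_R}\times[-R,R]\subset\R^4\times\R$ with $R^2\|F_A\|_{L^\infty(Z)}\le c_0$. Let $0<h<2R$, and let $\hat A$ be a smooth connection on an $SU(2)$-bundle over $Z\setminus\{(0,\pm h/2)\}$ which is gauge equivalent to $A$ near $\p Z$. Assume that for some integer $k\neq0$
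$$\int_{B_R\times\{z\}}\tr(F_{\hat A}\wedge F_{\hat A})=\int_{B_R\times\{z\}}\tr(F_A\wedge F_A)-8\pi^2k\qquad\text{for }|z|<h/2 .$$
Then
$$\int_Z|F_{\hat A}|^2\,dx^5>\int_Z|F_A|^2\,dx^5+8\pi^2|k|h .$$
\end{Th}

For a given smooth $A$ the curvature assumption holds as soon as $R$ is small. The theorem does not decide whether everywhere discontinuous Yang-Mills connections exist \cite[Open Problem 5]{MR}.

\section{Preliminaries and notations}

\subsection{Connection forms and the gain}

Our conventions are those of \cite{MR}. We identify $\R^4$ with $\HH$, with basis $(e_1,e_2,e_3,e_4)=(1,\qi,\qj,\qk)$, and put $r=|x|$. The group $SU(2)$ consists of the unit quaternions and $su(2)=\im\,\HH$. Forms with values in $su(2)$ are measured with the trace norm, for which $|\qi|^2=2$. All other quaternions are measured with the Euclidean norm. The forms
$$\omega_\qi=\frac{dx_1\wedge dx_2-dx_3\wedge dx_4}{\sqrt2},\quad
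\omega_\qj=\frac{dx_1\wedge dx_3-dx_4\wedge dx_2}{\sqrt2},\quad
\omega_\qk=\frac{dx_1\wedge dx_4-dx_2\wedge dx_3}{\sqrt2}$$
are an orthonormal basis of the space $\Lambda^-$ of anti-self-dual forms. The form $dx\wedge d\bar x$ belongs to $\Lambda^+\otimes su(2)$, while $d\bar x\wedge dx=2\sqrt2\,(\qi\,\omega_\qi+\qj\,\omega_\qj+\qk\,\omega_\qk)$.

We write $F_A=dA+A\wedge A$, $A^g=g^{-1}Ag+g^{-1}dg$, $F^\pm=P_\pm F$ and $d^-=P_-d$. Recall that $\tr(F\wedge F)=(|F^-|^2-|F^+|^2)\,dx^4$. If two connections are gauge equivalent outside a ball, their values of $c_2$ differ by an element of $8\pi^2\Z$.

From now on
$$F_0:=F_A(0),\qquad M:=P_-F_A(0).$$
Since $|B_\rho|=\frac{\pi^2}2\rho^4$, every $k$-insertion in $B_\rho$ satisfies
\begin{equation}\label{gain}
\GG(\hat A)=2\int_{B_\rho}|F_A^-|^2-2\int_{B_\rho}|F_{\hat A}^-|^2=\pi^2|M|^2\rho^4-2\int_{B_\rho}|F_{\hat A}^-|^2+O(\rho^5),
\end{equation}
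with an error that does not depend on $\hat A$.

For a constant $2$-form $T$ let $L_T:=\frac12\iota_xT$, so that $dL_T=T$. For instance $L_{d\bar x\wedge dx}=\im(\bar x\,dx)$. Let $A_\rho$ be the pull-back of $A$ by $x\mapsto\rho x$. In the exponential gauge $A(x)=\int_0^1t\,\iota_xF_A(tx)\,dt$, and therefore
\begin{equation}\label{Arho}
A_\rho=\rho^2L_{F_0}+O(\rho^3)\qquad\text{in }C^1(\overline{B_2}).
\end{equation}
Dilations preserve the energy, $c_2$ and self-duality. We shall therefore work with insertions into $A_\rho$ in $B_1$.

\subsection{The cones $\CC_k$}

The matrix of $T\in\Lambda^-\otimes su(2)$ is defined by $T=\frac1{\sqrt2}\sum T_{\mathbf p\mathbf q}\,\mathbf p\,\omega_{\mathbf q}$, where $\mathbf p,\mathbf q\in\{\qi,\qj,\qk\}$. Thus $d\bar x\wedge dx$ has matrix $4\,\mathrm{Id}$. Let $\CC_0=\{0\}$ and
$$\CC_k:=\Big\{\sum_{i=1}^kq_i\,d\bar x\wedge dx\,\bar q_i\ :\ q_i\in\HH\Big\}\subset\Lambda^-\otimes su(2).$$
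To an $su(2)$-valued $2$-form $T=\sum_{l<m}T^{lm}dx_l\wedge dx_m$ we attach the real endomorphism of $\HH$
\begin{equation}\label{defS}
S(T)u:=-\frac12\sum_{l<m}T^{lm}\,u\,\bar e_le_m .
\end{equation}
The next lemma is proved in the Appendix.

\begin{Lma}\label{alg}
\begin{itemize}
\item[i)] $S$ vanishes on $\Lambda^+\otimes su(2)$. It maps $\Lambda^-\otimes su(2)$ isometrically onto the traceless symmetric endomorphisms of $\HH$, with the Hilbert-Schmidt norm.
\item[ii)] $S(\CC_k)$ is the set of traceless parts of the nonnegative symmetric endomorphisms of rank at most $k$. In particular $\CC_3=\Lambda^-\otimes su(2)$.
\item[iii)] For $k\ge1$ we have $\dist(M,\CC_k)^2=|M|^2-\Gamma_k$, and the distance is attained.
\end{itemize}
\end{Lma}

Replacing $x$ by $\bar x$ in ii), we see that every element of $\Lambda^+\otimes su(2)$ is a sum of at most three forms $s\,dx\wedge d\bar x\,\bar s$ with $s\in\HH$.

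\subsection{The linear model on an annulus}

Let $\Omega_\tau:=\{\tau\le r\le1\}$ and
$$f(r):=\frac{1-\tau^4r^{-4}}{1-\tau^4},$$
so that $f(\tau)=0$ and $f(1)=1$. For a constant $2$-form $T$ put $T^\sharp:=d(r^{-4}L_T)$.

\begin{Lma}\label{lin}
Let $T$, $N$, $Q$ be constant $su(2)$-valued $2$-forms, with $N$ anti-self-dual and $Q$ self-dual, and set
$$b(T,N,Q):=r^{-4}L_N+L_Q+f\,L_{T-N-Q}.$$
Then $b=r^{-4}L_N+L_Q$ at $r=\tau$ and $b=L_T$ at $r=1$. Moreover
\begin{equation}\label{dminus}
d^-b=\frac{T^--N-\tau^4(T^+-Q)^\sharp}{1-\tau^4},\qquad
\int_{\Omega_\tau}|d^-b|^2=\frac{\pi^2}2\,\frac{|T^--N|^2+\tau^4|T^+-Q|^2}{1-\tau^4}.
\end{equation}
\end{Lma}

\pf{Lemma \ref{lin}}
We have $T^\sharp=r^{-4}(T-2\,dr\wedge\iota_{\p_r}T)$, which is $r^{-4}$ times the reflection of $T$ in the hyperplane $x^\perp$. Hence $|T^\sharp|=r^{-4}|T|$, and $\sharp$ exchanges self-dual and anti-self-dual forms. This gives the formula for $d^-b$. The mean of $dr\wedge\iota_{\p_r}T$ over a sphere centred at $0$ is $T/2$, so $T^\sharp$ is orthogonal to the constant forms in $L^2(\Omega_\tau)$. We conclude using $|\Omega_\tau|=\frac{\pi^2}2(1-\tau^4)$ and $\int_{\Omega_\tau}r^{-8}=\frac{\pi^2}2(\tau^{-4}-1)$.
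\epf

\section{Construction of the insertions}

We recall the ADHM construction \cite{ADHM,At}. Let $\boldsymbol\mu=(\mu_1,\dots,\mu_n)$ be a row of quaternions, let $H$ be a symmetric $n\times n$ quaternionic matrix, and set
$$\DD(x)=\begin{pmatrix}\boldsymbol\mu\\ H-x\end{pmatrix}.$$
Assume that $\boldsymbol\mu^\dagger\boldsymbol\mu+H^\dagger H$ is real and that $\DD(x)$ is injective for every $x\in\HH$. Then the connection $I$ induced on $\ker\DD(x)^\dagger$ extends to a self-dual instanton of charge $n$ on $S^4$. Where $\bar x-H^\dagger$ is invertible, it has the form
\begin{equation}\label{adhm}
I=\frac{\im(u^\dagger du)}{1+|u|^2},\qquad u=(\bar x-H^\dagger)^{-1}\boldsymbol\mu^\dagger .
\end{equation}
The matrix $\DD^\dagger\DD$ is real, and Osborn's identity \cite{Os,DHKM} reads
\begin{equation}\label{osborn}
|F_I|^2=-\tfrac12\,\Delta\Delta\log\det(\DD^\dagger\DD).
\end{equation}

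\begin{Lma}\label{data}
Let $p_1,\dots,p_n$ be distinct real numbers, $X=\mathrm{diag}(p_i)$ and $d_i=\min_{j\ne i}|p_i-p_j|$ (with $d_1=\infty$ if $n=1$). Let $\mu_i\in\HH\setminus\{0\}$ satisfy $\sum_i|\mu_i|^2d_i^{-2}\le1/16$. Then there is a symmetric matrix $W$ with entries in $\im\,\HH$ and zero diagonal, such that
\begin{equation}\label{West}
|W_{ij}|\le\frac{2|\mu_i||\mu_j|}{|p_i-p_j|}\qquad(i\neq j)
\end{equation}
and $H=X+W$ satisfies the two assumptions above.
\end{Lma}

\pf{Lemma \ref{data}}
For $W$ of this type $H^\dagger=X-W$, and the reality condition becomes
\begin{equation}\label{fix}
W_{ij}=\frac{\im\big((W^2)_{ij}-\bar\mu_i\mu_j\big)}{p_i-p_j}\qquad(i\ne j).
\end{equation}
Since $W^2$ and $\boldsymbol\mu^\dagger\boldsymbol\mu$ are hermitian, the right-hand side is symmetric in $i,j$. Consider the norm $\|W\|=\max_{i\neq j}|W_{ij}||p_i-p_j|/(|\mu_i||\mu_j|)$. We have $|(WW')_{ij}|\le\frac1{16}\|W\|\|W'\||\mu_i||\mu_j|$. So the right-hand side of \eqref{fix} maps $\{\|W\|\le2\}$ into itself with Lipschitz constant at most $1/4$, and it has a fixed point.

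Suppose that $\DD(x)\xi=0$, that is, $\sum_i\mu_i\xi_i=0$ and $(x-p_i)\xi_i=\sum_jW_{ij}\xi_j$. Put $\eta_i=|\mu_i||\xi_i|$ and $\eta=\sum_i\eta_i$, and let $p_l$ be a point nearest to $x$. For $i\neq l$ we have $|x-p_i|\ge d_i/2$, so \eqref{West} gives $\eta_i\le4|\mu_i|^2d_i^{-2}\eta$. The first equation gives $\eta_l\le\sum_{i\ne l}\eta_i$. Hence $\eta\le\eta/2$, and $\xi=0$.
\epf

We now prescribe both the decaying and the growing part of an instanton on an annulus.

\begin{Lma}\label{neck}
Let $k\ge1$, $N\in\CC_k$, $Q\in\Lambda^+\otimes su(2)$ and $0<\tau_0<1$. For small $\rho$ there is a self-dual instanton $I$ of charge at most $k+6$ which, in a suitable gauge over $\Omega_{\tau_0}$, satisfies
\begin{equation}\label{neck1}
I=\rho^2\big(r^{-4}L_N+L_Q\big)+O(\rho^3)\qquad\text{in }C^1(\Omega_{\tau_0}).
\end{equation}
Moreover
\begin{equation}\label{neck2}
\int_{B_\tau}|F_I|^2=8\pi^2k+o(1)\qquad\text{uniformly for }\tau\in[\tau_0,1].
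\end{equation}
If $k=1$ and $Q=0$, then $I$ is gauge equivalent to $SD_{1/\mu}$ with $\mu=O(\rho)$.
\end{Lma}

\pf{Lemma \ref{neck}}
Write $N=\sum_{i=1}^kq_i\,d\bar x\wedge dx\,\bar q_i$, and write $Q=\sum_js_j\,dx\wedge d\bar x\,\bar s_j$ with at most three terms $j=1,2,3$ and with $s_j\ne0$. We replace each vanishing $q_i$ by $\rho$, which changes $\rho^2N$ only by $O(\rho^4)$. Choose $k$ \emph{inner} points and weights, and one pair of \emph{outer} ones for each $j$:
$$p_i=K\rho\,(i-1),\quad\mu_i=\rho\,q_i;\qquad\qquad p_j^\pm=\pm j\rho^{-1/2},\quad\mu_j^\pm=j^2s_j/\sqrt2 .$$
For a large fixed $K$ and small $\rho$, Lemma \ref{data} applies. Let $I$ be the resulting instanton. If $k=1$ and $Q=0$, then $H=0$ and $I$ is the basic instanton of scale $|\mu_1|$ centred at $0$.

In the rest of the proof, all estimates hold on $\Omega_{\tau_0}$ together with any fixed number of derivatives. By \eqref{West}, the inner-inner, mixed and outer-outer entries of $W$ are $O(\rho)$, $O(\rho^{3/2})$ and $O(\rho^{1/2})$ respectively. Let $Y=(\bar x-X)^{-1}$. Its inner entries are $O(1)$. Its outer entries are $O(\rho^{1/2})$, and their differentials are $O(\rho)$. In particular $YW=O(\rho)$, so \eqref{adhm} is valid on $\Omega_{\tau_0}$ and
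$$u=u^0-YWu,\qquad u^0:=Y\boldsymbol\mu^\dagger .$$
It follows that $u=u^0+O(\rho^{3/2})$. Thus the inner entries of $u$ are $O(\rho)$, the outer ones are $O(\rho^{1/2})$, and $du=O(\rho)$. Using this once more,
$$du-du^0=-(dY)Wu-YW\,du=O(\rho^2).$$
By \eqref{adhm} we obtain $I=O(\rho^{3/2})$ and
$$dI=(du^0)^\dagger\wedge du^0+O(\rho^3)=\sum\mu\,\Theta(x-p)\,\bar\mu+O(\rho^3),\qquad\Theta(y):=\frac{\bar y\,dx\wedge d\bar x\,y}{|y|^6},$$
where the sum is over all the points $p$ with their weights $\mu$.

Now $\Theta(x)=d(x^{-1})\wedge d(\bar x^{-1})=d\big(r^{-4}\im(\bar x\,dx)\big)$. So the inner points contribute $\rho^2N^\sharp+O(\rho^3)$. Since $\Theta$ is even and homogeneous of degree $-4$, for large real $p$ we have
$$\Theta(x-p)+\Theta(x+p)=2p^{-4}dx\wedge d\bar x+O(p^{-6}).$$
So the outer points contribute $\rho^2Q+O(\rho^3)$. Therefore the form $\gamma=I-\rho^2(r^{-4}L_N+L_Q)$ satisfies $\gamma=O(\rho^{3/2})$ and $d\gamma=O(\rho^3)$. The annulus has no first cohomology, and the Hodge decomposition gives $\gamma=d\xi+O(\rho^3)$ with $\xi=O(\rho^{3/2})$. For $g=e^{-\xi}$ we have $I^g=I-d\xi+O(\rho^3)$, which is \eqref{neck1}.

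Finally, number all the points $p_1,\dots,p_n$. On $\Omega_{\tau_0}$ the $(i,j)$ entry of $\DD^\dagger\DD$ is $|x-p_i||x-p_j|(\delta_{ij}+o(1))$. Hence $\log\det(\DD^\dagger\DD)=\sum_i\log|x-p_i|^2+o(1)$ there. We have $\Delta\Delta\log r^2=-16\pi^2\delta_0$, and exactly $k$ of the points lie in $B_\tau$. Thus \eqref{neck2} follows from \eqref{osborn} and the divergence theorem.
\epf

\begin{Lma}\label{glue}
Let $k,N,Q,\tau_0,I$ be as in Lemma \ref{neck}. For small $\rho$ and every $\tau\in[\tau_0,1-\rho^3]$ there is a $k$-insertion $\hat A$ into $A_\rho$ in $B_1$ which equals $I$ in $B_\tau$ and satisfies
\begin{equation}\label{glue1}
\|F_{\hat A}^-\|_{L^2(B_1)}\le\rho^2\left(\frac{\pi^2}2\,\frac{|M-N|^2+\tau^4|F_0^+-Q|^2}{1-\tau^4}\right)^{1/2}+\frac{C\rho^3}{\sqrt{1-\tau}},
\end{equation}
with $C$ independent of $\rho$ and $\tau$.
\end{Lma}

\pf{Lemma \ref{glue}}
Let $b=b(F_0,N,Q)$, and on $\Omega_\tau$ set
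$$A'=\rho^2b+f\,\big(A_\rho-\rho^2L_{F_0}\big)+(1-f)\big(I-\rho^2(r^{-4}L_N+L_Q)\big).$$
Then $A'=I$ at $r=\tau$ and $A'=A_\rho$ at $r=1$, in all components. We have $0\le f\le1$ and $|df|\le C/(1-\tau)$. So \eqref{Arho} and \eqref{neck1} give
$$F_{A'}^-=\rho^2d^-b+O\Big(\frac{\rho^3}{1-\tau}\Big),\qquad F_{A'}=O\Big(\frac{\rho^2}{1-\tau}\Big).$$
By Lemma \ref{lin}, $A'$ satisfies \eqref{glue1} on $\Omega_\tau$. Also $\int_{\Omega_\tau}|F_{A'}|^2=O(\rho)$.

Because of its boundary values, $A'$ is a limit in $W^{1,2}(\Omega_\tau)$ of smooth forms equal to $I$ near $r=\tau$ and to $A_\rho$ near $r=1$. Their curvatures converge in $L^2$. Take one close enough to $A'$, and extend it by $I$ inside and by $A_\rho$ outside. The resulting smooth connection $\hat A$ satisfies \eqref{glue1}. The number $c_2(\hat A)-c_2(A_\rho)$ lies in $8\pi^2\Z$ and equals $-8\pi^2k+o(1)$ by \eqref{neck2}. So it equals $-8\pi^2k$.
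\epf

\section{Harmonic spinors and proofs of Theorems \ref{th1} and \ref{th2}}

Given a connection $\check A$, let $E$ be the associated bundle with fibre $\HH$, on which $SU(2)$ acts by left multiplication, and let $\nabla=d+\check A$. Right multiplication by quaternions is well defined on $E$ and commutes with $\nabla$. For a section $v$, the forms $\bar v\,F_{\check A}\,v$ and $\bar v\,\nabla v$ do not depend on the gauge.

\begin{Lma}\label{spin}
There are universal constants $\ve_1,C>0$ with the following property. Let $\check A$ be a smooth connection on $\R^4$ which vanishes on $\R^4\setminus B_2$ in some gauge. Assume that $c_2(\check A)=-8\pi^2k$ with $0\le k\le3$, and that $\|F_{\check A}^-\|_{L^2}\le\ve\le\ve_1$. Then $E$ has a smooth section $v$ with $|v|\le1$, with $v=1+O(r^{-2})$ at infinity in that gauge, and with
\begin{equation}\label{spin1}
\dist\Big(-\int_{\R^4}\bar v\,F^-_{\check A}\,v\,dx^4,\ \CC_k\Big)\le C\ve^2,
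\end{equation}
\begin{equation}\label{spin2}
\big\|1-|v|\big\|_{L^4}+\|\nabla v\|_{L^2}\le\begin{cases}C\ve^{1/2}&\text{if }1\le k\le3,\\ C\ve&\text{if }k=0.\end{cases}
\end{equation}
\end{Lma}

\pf{Lemma \ref{spin}}
Write $F=F_{\check A}$. Let $\mathcal H$ be the completion of the compactly supported smooth sections of $E$ in the norm $\|\nabla w\|_{L^2}$. By the inequalities of Kato and Sobolev, $\|w\|_{L^4}\le C\|\nabla w\|_{L^2}$ on $\mathcal H$, with $C$ universal.

\emph{Step 1: the section $v$.} Fix a smooth section $v_0$ equal to $1$ outside $B_2$. Let $v$ minimize $\int|\nabla v|^2$ on $v_0+\mathcal H$, and call the minimum $\mathcal E$. Then $v$ is smooth and $\nabla^*\nabla v=0$. Outside $B_2$ the function $v-1$ is harmonic and in $L^4$, hence $O(r^{-2})$. As $|v|^2$ is subharmonic, $|v|\le1$. The inequalities of Kato and Sobolev give $\|1-|v|\|_{L^4}\le C\mathcal E^{1/2}$.

\emph{Step 2: a Gram matrix.} Define
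$$Du=\sum_l(\nabla_lu)\,\bar e_l,\qquad D^*\psi=-\sum_l(\nabla_l\psi)\,e_l .$$
Since $\bar e_le_m=-\bar e_me_l$ for $l\neq m$, definition \eqref{defS} and Lemma \ref{alg} give
$$D^*D=\nabla^*\nabla-2S(F^-).$$
Hence, for $q\in\HH$ and $u\in v_0q+\mathcal H$,
$$\int|Du|^2=\int|\nabla u|^2-2\int\langle S(F^-)u,u\rangle .$$
Indeed, if $u-v_0q$ has compact support then so has $\nabla u$, and no boundary term appears. The general case follows by density.

Put $J=\int\bar vF^-v\,dx^4\in\Lambda^-\otimes su(2)$. Write $u=vq+w$ with $w\in\mathcal H$, and use that $\nabla(vq)$ is orthogonal to $\nabla w$ in $L^2$. We get
\begin{equation}\label{quad}
\int|Du|^2=\mathcal E|q|^2-2\langle S(J)q,q\rangle+\int|\nabla w|^2-2\int\langle S(F^-)w,w\rangle-4\int\langle S(F^-)vq,w\rangle .
\end{equation}
As $F^-$ is supported in $\overline{B_2}$, the last two terms are bounded by $C\ve\|\nabla w\|^2_{L^2}$ and $C\ve|q|\|\nabla w\|_{L^2}$. For $\ve_1$ small, \eqref{quad} therefore has a unique minimizer $u_q$, which depends linearly on $q$, and $D$ is injective on $\mathcal H$. Define a nonnegative symmetric endomorphism $G$ of $\HH$ by
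$$\langle Gq,q'\rangle=\int\langle Du_q,Du_{q'}\rangle .$$
Minimizing \eqref{quad} over $w$ yields
\begin{equation}\label{gram}
G=\mathcal E\,\mathrm{Id}-2S(J)+O(\ve^2).
\end{equation}

\emph{Step 3: the rank of $G$ is at most $k$.} The section $\psi_q=Du_q$ satisfies $D^*\psi_q=0$. Outside $B_2$ the function $u_q-q$ is harmonic and in $L^4$, so $\psi_q=O(r^{-3})$.

We now use two standard facts, see \cite{AHS,DK}. First, after complexification $D$ and $D^*$ are the two chiral Dirac operators coupled to $\check A$ in the fundamental representation. By conformal covariance, and because isolated singularities of bounded solutions are removable, their kernels on $S^4$ correspond to the solutions on $\R^4$ which are $O(r^{-3})$. Second, $\check A$ extends smoothly to $S^4$, and there the index is $\pm k$ by the Atiyah-Singer theorem.

A solution of $Du=0$ which is $O(r^{-3})$ is harmonic outside $B_2$. It thus belongs to $\mathcal H$, and so vanishes. Consequently the solutions of $D^*\psi=0$ which are $O(r^{-3})$ form a real vector space of dimension $k$. It contains all the $\psi_q$, so $G$ has rank at most $k$.

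\emph{Step 4: conclusion.} Taking traceless parts in \eqref{gram} and using Lemma \ref{alg} we obtain \eqref{spin1}. Since $k\le3$, the kernel of $G$ is nontrivial, and \eqref{gram} gives $\mathcal E\le C|J|+C\ve^2\le C\ve$. If $k=0$ then $G=0$, and the trace of \eqref{gram} gives $\mathcal E\le C\ve^2$. This proves \eqref{spin2}.
\epf

\begin{Lma}\label{key}
There are universal constants $\ve_2,C>0$ with the following property. Let $1\le k\le3$ and $\ve\le\ve_2$, and let $\alpha$ be a smooth connection form with $\|\alpha\|_{C^1(\overline{B_2})}\le\ve$. Let $\hat A$ be a smooth connection on $\overline{B_2}$, gauge equivalent to $\alpha$ on $\overline{B_2}\setminus B_1$, such that
$$\int_{B_1}\tr(F_{\hat A}\wedge F_{\hat A})=\int_{B_1}\tr(F_\alpha\wedge F_\alpha)-8\pi^2k,\qquad\|F_{\hat A}^-\|_{L^2(B_1)}\le\ve .$$
Then
$$\dist\Big(\int_{B_1}d^-\alpha\,dx^4,\ \CC_k\Big)\le\int_{B_1}|F_{\hat A}^-|\,dx^4+C\ve^{3/2}.$$
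\end{Lma}

\pf{Lemma \ref{key}}
Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_{3/2}$. Let $\check A$ be equal to $\hat A$ in $B_1$ and to $\chi\alpha$ outside. Since $c_2(\chi\alpha)=0$, Lemma \ref{spin} applies to $\check A$, with $C\ve$ in place of $\ve$. On $U=\R^4\setminus B_1$ we have $dv=\nabla v-\chi\alpha v$. The Sobolev inequality on $U$ gives
\begin{equation}\label{ext}
\|v-1\|_{L^4(U)}\le C\|dv\|_{L^2(U)}\le C\big(\|\nabla v\|_{L^2}+\ve\big),
\end{equation}
which is $O(\ve^{1/2})$. As $\int_{\R^4}d^-(\chi\alpha)\,dx^4=0$, we find
$$\int_U\bar vF^-_{\check A}v\,dx^4=\int_Ud^-(\chi\alpha)\,dx^4+O(\ve^{3/2})=-\int_{B_1}d^-\alpha\,dx^4+O(\ve^{3/2}).$$
We insert this in \eqref{spin1} and use $|\bar vF^-_{\check A}v|\le|F^-_{\hat A}|$ in $B_1$.
\epf

\pf{Theorem \ref{th1}}
Put $d=\dist(M,\CC_k)$, so that $d^2=|M|^2-\Gamma_k$. By \eqref{gain}, formula \eqref{main1} is equivalent to
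\begin{equation}\label{goal1}
\inf\|F^-_{\hat A}\|^2_{L^2(B_1)}=\frac{\pi^2}2\,\frac{d^2}{1-\tau^4}\,\rho^4+O(\rho^5),
\end{equation}
the infimum being over the $k$-insertions into $A_\rho$ in $B_1$ which are self-dual in $B_\tau$. The inequality $\le$ follows from Lemma \ref{glue}, with $Q=F_0^+$ and with $N$ a point of $\CC_k$ nearest to $M$. That competitor equals the instanton $I$ in $B_\tau$.

The inequality $\ge$ is trivial for $k\ge3$, since then $d=0$. Let $k\le2$. We may assume $\|F^-_{\hat A}\|_{L^2(B_1)}\le K\rho^2$ for a large fixed $K$, as otherwise there is nothing to prove. Apply Lemma \ref{key} with $\alpha=A_\rho$ and $\ve=O(\rho^2)$. By \eqref{Arho}, and because $F^-_{\hat A}$ vanishes in $B_\tau$,
$$\frac{\pi^2}2\,d\,\rho^2\le\Big(\frac{\pi^2}2(1-\tau^4)\Big)^{1/2}\|F^-_{\hat A}\|_{L^2(B_1)}+C\rho^3 .$$
This proves \eqref{goal1}.

The last argument is also valid for $\tau=0$, and bounds the gain of any $k$-insertion by $\pi^2\Gamma_k\rho^4+O(\rho^5)$. The matching bound from below follows from \eqref{main1}, by letting first $\rho$ and then $\tau$ tend to $0$.
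\epf

\pf{Theorem \ref{th2}}
Put $d=\dist(M,\CC_1)$. By \eqref{gain} we must show that
\begin{equation}\label{goal2}
\inf\|F^-_{\hat A}\|^2_{L^2(B_1)}=\frac{\pi^2}2\,\frac{d^2+\tau^4|F_0^+|^2}{1-\tau^4}\,\rho^4+O(\rho^5),
\end{equation}
where $\hat A$ ranges over the $1$-insertions into $A_\rho$ in $B_1$ which are gauge equivalent in $B_\tau$ to $SD_{1/\mu}$, with $0<\mu\le\tau$. The inequality $\le$ follows from Lemma \ref{glue} with $Q=0$. For the converse we may again assume $\|F^-_{\hat A}\|_{L^2(B_1)}\le K\rho^2$. Let $\check A$ be obtained from $\hat A$ by cutting off $A_\rho$, as in the proof of Lemma \ref{key}.

\emph{Step 1: $\mu\to0$ as $\rho\to0$, uniformly in $\hat A$.} Otherwise $\mu\to\mu_\infty\in(0,\tau]$ along some sequence. The sections given by Lemma \ref{spin} for $\check A$ satisfy $\|\nabla v\|_{L^2}\to0$ and $\|1-|v|\|_{L^4}\to0$. In the gauge where the connection is $SD_{1/\mu}$, a subsequence converges weakly in $W^{1,2}(B_\tau)$ to a parallel unit section for $SD_{1/\mu_\infty}$. This is impossible, since that connection is not flat.

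\emph{Step 2: removing the bubble.} After the gauge change $x/r$, the connection in $B_\tau\setminus\{0\}$ is
$$\beta=\frac{\mu^2\,\im(\bar x\,dx)}{r^2(r^2+\mu^2)}.$$
Multiply $\beta$ by a fixed cut-off function which vanishes near $0$ and equals $1$ for $r\ge\tau/2$, and extend this gauge across $0$. We obtain a smooth connection $\check A'$, equal to $\check A$ for $r\ge\tau/2$. Its $c_2$ lies in $8\pi^2\Z$ and equals $c_2(\check A)+8\pi^2+O(\mu^4)$, so it is zero. Put $\ve=\rho^2+\mu^2$ and $F=F_{\check A'}$. Then $\|F^-\|_{L^2}\le C\ve$. Let now $v$ be the section given by Lemma \ref{spin} for $\check A'$, with $k=0$, so that $\|\nabla v\|_{L^2}+\|1-|v|\|_{L^4}\le C\ve$.

On $U_1=B_{3/2}\setminus B_1$ we use the gauge in which the connection is $A_\rho$. On $U_0=B_\tau\setminus B_{\tau/2}$ we use the one in which it is $\beta$. By \eqref{ext} and by Poincar\'e's inequality, there is a constant $g\in SU(2)$ with
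$$\|v-1\|_{W^{1,2}(U_1)}+\|v-g\|_{W^{1,2}(U_0)}\le C\ve .$$
The $1$-form $\theta=\im(\bar v\nabla v)$ satisfies $d\theta=\bar vFv+\overline{\nabla v}\wedge\nabla v$. Hence the following identities hold up to errors which are $O(\ve^2)$ in $L^1$:
\begin{equation}\label{theta}
\begin{aligned}
&d\theta=\bar vFv&&&&\text{on }\R^4,\\
&\theta=d\,\im\,v+A_\rho,&&d\theta=dA_\rho&&\text{on }U_1,\\
&\theta=d\,\im(\bar gv)+\bar g\beta g,\qquad&&d\theta=d(\bar g\beta g)\qquad&&\text{on }U_0 .
\end{aligned}
\end{equation}

\emph{Step 3: comparison with the linear model.} Let $V$ be the six-dimensional space of real $2$-forms spanned by $\Lambda^-$ and by the forms $T^\sharp$ with $T\in\Lambda^+$. Its elements are closed and anti-self-dual. Choose $r_0\in(\tau/2,\tau)$ and $r_1\in(1,3/2)$ so that the errors in the two formulas for $\theta$ are $O(\ve^2)$ in $L^1(\p B_{r_0})$ and in $L^1(\p B_{r_1})$. For $\omega$ in a fixed basis of $V$, apply Stokes' theorem to $\theta\wedge\omega$ on $\{r_0<r<r_1\}$, to $A_\rho\wedge\omega$ on $\{1<r<r_1\}$, and to $\bar g\beta g\wedge\omega$ on $\{r_0<r<\tau\}$. The exact terms in the formulas for $\theta$ contribute nothing on the spheres, and \eqref{theta} gives
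$$\int_{\Omega_\tau}\bar vFv\wedge\omega=\int_{\p B_1}A_\rho\wedge\omega-\int_{\p B_\tau}\bar g\beta g\wedge\omega+O(\ve^2).$$
Let $N=\mu^2\bar g\,d\bar x\wedge dx\,g\in\CC_1$ and $b=b(\rho^2F_0,N,0)$. Then $b=A_\rho+O(\rho^3)$ on $\p B_1$ and $b=\bar g\beta g+O(\mu^4)$ on $\p B_\tau$. Therefore
$$\int_{\Omega_\tau}(\bar vFv-db)\wedge\omega=O(\rho^3+\mu^4).$$
By \eqref{dminus}, $d^-b$ belongs to $V\otimes su(2)$. So the orthogonal projection of $\bar vF^-v$ onto this subspace of $L^2(\Omega_\tau)$ is $d^-b+O(\rho^3+\mu^4)$. Since $|v|\le1$, Lemma \ref{lin} gives
$$\|F^-_{\hat A}\|_{L^2(B_1)}\ge\left(\frac{\pi^2}2\,\frac{|\rho^2M-N|^2+\tau^4\rho^4|F_0^+|^2}{1-\tau^4}\right)^{1/2}-C(\rho^3+\mu^4).$$
The left-hand side is at most $K\rho^2$, and $|N|=\sqrt{48}\,\mu^2$. Thus $\mu^2\le C(\rho^2+\mu^4)$, and Step 1 shows that $\mu=O(\rho)$. As $|\rho^2M-N|\ge\rho^2d$, we obtain \eqref{goal2}.
\epf

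\section{Thin annuli and proof of Theorem \ref{th3}}

Put $s=\rho+\rho^a$. By \eqref{Gamma}, the cases listed in i) are exactly those in which $\Gamma_k=|M|^2$, that is, $M\in\CC_k$.

\pf{i)}
Apply Lemma \ref{glue} with $s$ in place of $\rho$, and with $N=M$, $Q=F_0^+$ and $\tau=\rho/s$. Since $1-\tau$ is comparable to $\rho^{a-1}$, we get an insertion with $\int_{B_s}|F^-_{\hat A}|^2=O(\rho^{7-a})$. Also $s^4=\rho^4+O(\rho^{3+a})$. Now \eqref{gain} gives both the lower and the upper bound for $g_k(\rho,a)$.
\epf

\pf{ii)}
Fix $\tau<1$. For small $\rho$, every competitor is a $k$-insertion in $B_s$ which is self-dual in $B_{\tau s}$. By Theorem \ref{th1},
$$\limsup_{\rho\to0}\rho^{-4}g_k(\rho,a)\le\pi^2\,\frac{\Gamma_k-\tau^4|M|^2}{1-\tau^4}.$$
As $\Gamma_k<|M|^2$, the right-hand side tends to $-\infty$ when $\tau\to1$.
\epf

\pf{iii)}
It suffices to treat $a=3$, because the class of competitors shrinks as $a$ grows. The anti-self-dual form $\sqrt2\,(x_1\omega_\qj+x_2\omega_\qk)$ is closed. So it equals $d\ell$ for a real $1$-form $\ell$ with homogeneous quadratic coefficients. For a large $t>0$, take a compactly supported connection form such that near $0$
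$$A=\im(\bar x\,dx)-t\,\ell\,\qj .$$
Then $F_A(0)=d\bar x\wedge dx$, so $\sigma_1=\sigma_2=\sigma_3=4$. Let $A_s$ be the pull-back of this form by $x\mapsto sx$. On $B_5$ the form $dA_s$ is closed and anti-self-dual for small $\rho$, and at $x=1/4$ its matrix is $s^2\,\mathrm{diag}(4,4-ts/2,4)$. For $ts\le1$, Lemma \ref{alg} gives
\begin{equation}\label{far}
\dist\big(dA_s(1/4),\CC_2\big)=\frac{ts^3}{2\sqrt2}.
\end{equation}

Suppose that $k\le2$ and that some competitor has nonnegative gain. In what follows $\rho$ is small depending on $t$, and the constants $C$ do not depend on $t$. The map $\Phi(x)=(x+\frac14)(1+\frac x4)^{-1}$ is conformal and orientation preserving. It maps $B_1$ onto itself and $\overline{B_2}$ into $B_5$. Let $\alpha=\Phi^*A_s$, and let $\hat A$ be the competitor pulled back by $s\Phi$. Then $\|\alpha\|_{C^1(\overline{B_2})}\le C\rho^2$, and the first equality in \eqref{gain} gives $\|F^-_{\hat A}\|_{L^2(B_1)}\le C\rho^2$. In $B_1$ the form $F^-_{\hat A}$ is supported in a set of volume at most $C\rho^2$, so $\int_{B_1}|F^-_{\hat A}|\le C\rho^3$.

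The form $d\alpha$ is closed and anti-self-dual, so its coefficients are harmonic. Since $d\Phi(0)=\frac{15}{16}\mathrm{Id}$, the mean value property gives
$$\int_{B_1}d^-\alpha\,dx^4=\frac{\pi^2}2\Big(\frac{15}{16}\Big)^2dA_s(1/4).$$
Lemma \ref{key}, together with \eqref{far} and $\CC_k\subset\CC_2$, now yields $t\rho^3\le C\rho^3$. This is false for large $t$.
\epf

\section{Proof of Theorem \ref{th4}}

After a reflection of $\R^4$ we may assume $k>0$. We may also assume that $\hat A$ has finite energy.

Put $A$ in the gauge with no $dz$ component. Do the same for $\hat A$ away from the axis $\{x=0\}$, by parallel transport from the bottom $\{z=-R\}$, where the two connections are identified. Then $A$ and $\hat A$ are families of connections on $B_R\setminus\{0\}$. Their difference $b=\hat A-A$ vanishes near the bottom and near the lateral boundary. On the top $\{z=R\}$ we have $\hat A=A^g$ for a map $g$ which equals $1$ near $\p B_R$.

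In this section $F$, $d_A$ and $d_A^*$ refer to the four-dimensional slices. The energy density of $A$ is $|F_A|^2+|\p_zA|^2$, and likewise for $\hat A$. Thus $\p_zb\in L^2(Z)$, and for every $z$
\begin{equation}\label{poinc}
\|b(\cdot,z)\|^2_{L^2(B_R)}\le2R\,\|\p_zb\|^2_{L^2(Z)} .
\end{equation}
With the Bianchi identity, the Yang-Mills equations for $A$ read
\begin{equation}\label{ym}
\p_z^2A=d_A^*F_A=2\,d_A^*F_A^-,\qquad d_A^*\p_zA=0 .
\end{equation}

On the slices with $|z|>h/2$ the integrals of $\tr(F\wedge F)$ for $A$ and $\hat A$ are equal, because their difference is continuous in $z$, lies in $8\pi^2\Z$ and vanishes at $z=\pm R$. Let $\mathcal X$ be the energy of $\hat A$ in $Z$, minus that of $A$, minus $8\pi^2kh$. Arguing as in \eqref{gain} on each slice,
\begin{align*}
\mathcal X&=\int_Z2|F^-_{\hat A}|^2-2|F^-_A|^2+|\p_z\hat A|^2-|\p_zA|^2\\
&=\int_Z2|F^-_{\hat A}-F^-_A|^2+|\p_zb|^2+4\langle F_A^-,d_Ab+b\wedge b\rangle+2\langle\p_zA,\p_zb\rangle .
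\end{align*}
On each slice with $z\neq\pm h/2$ we can integrate by parts in the term $\langle F_A^-,d_Ab\rangle$. Indeed $d_Ab=F_{\hat A}-F_A-b\wedge b$ is integrable, and cutting off at distance $\delta$ from the axis produces an error $O(\delta\|b(\cdot,z)\|_{L^2})$. By \eqref{ym},
$$\int_Z4\langle F_A^-,d_Ab\rangle+2\langle\p_zA,\p_zb\rangle=2\int_Z\p_z\langle\p_zA,b\rangle=2\int_{B_R\times\{R\}}\langle\p_zA,b\rangle .$$

On the top $b=g^{-1}d_Ag$, where $d_Ag=dg+[A,g]$. As $g$ is bounded and $b\in L^2$, we have $g-1\in W^{1,2}_0(B_R)$. The inequalities of Kato and Poincar\'e give $\|g-1\|_{L^2}\le CR\|b(\cdot,R)\|_{L^2}$. Write
$$b=d_A(g-1)+(g^{-1}-1)\,d_Ag .$$
The first term is orthogonal to $\p_zA$ in $L^2(B_R)$, by the second equation in \eqref{ym}. Let $\kappa$ be the supremum over $Z$ of the norm of the five-dimensional curvature of $A$. The second term contributes at most $C\kappa R\|b(\cdot,R)\|_{L^2}^2$ to the integral, and $|\langle F_A^-,b\wedge b\rangle|\le C\kappa|b|^2$. With \eqref{poinc} we conclude that
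$$\mathcal X\ge(1-C\kappa R^2)\,\|\p_zb\|^2_{L^2(Z)} .$$
Choose $c_0=1/(2C)$. If $\p_zb$ vanished then so would $b$, and $k$ would be zero. Hence $\mathcal X>0$.
\epf

\appendix
\section{Proof of Lemma \ref{alg}}

For $(l,m)=(1,2),(1,3),(1,4),(3,4),(2,4),(2,3)$ the product $\bar e_le_m$ equals $\qi,\qj,\qk,-\qi,\qj,-\qk$ respectively. So $S$ vanishes on self-dual forms, and for anti-self-dual $T$
\begin{equation}\label{Smat}
S(T)u=-\frac12\sum_{\mathbf p,\mathbf q}T_{\mathbf p\mathbf q}\;\mathbf p\,u\,\mathbf q .
\end{equation}
The trace of $u\mapsto\alpha u\beta$ is $4\,\mathrm{Re}\,\alpha\;\mathrm{Re}\,\beta$. Hence the nine symmetric maps $u\mapsto\mathbf p\,u\,\mathbf q$ are traceless, mutually orthogonal and of norm $2$. This proves i).

From $\qi u\qi+\qj u\qj+\qk u\qk=-u-2\bar u$ we get $S(d\bar x\wedge dx)u=8\,\mathrm{Re}\,u-2u$. Therefore
$$S(q\,d\bar x\wedge dx\,\bar q)u=8\Big(\langle q,u\rangle q-\tfrac14|q|^2u\Big),$$
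so $S(q\,d\bar x\wedge dx\,\bar q)$ is the traceless part of $8\,q\otimes q$. The nonnegative symmetric endomorphisms of rank at most $k$ are the sums of $k$ terms $q\otimes q$, and this proves the first claim in ii). For $k\le3$ it follows that $S(\CC_k)$ consists of the traceless symmetric endomorphisms whose $4-k$ smallest eigenvalues are equal. For $k=3$ this is no condition.

Multiplying the matrix of $M$ on both sides by rotations conjugates $S(M)$ by an isometry $u\mapsto gu\bar g'$. So to find the eigenvalues of $S(M)$ we may assume that this matrix is $\mathrm{diag}(\sigma_1,\sigma_2,\sigma_3)$. By \eqref{Smat}, the vectors $1,\qi,\qj,\qk$ are then eigenvectors, with eigenvalues
$$t_1=\frac{\sigma_1+\sigma_2+\sigma_3}2,\quad t_2=\frac{\sigma_1-\sigma_2-\sigma_3}2,\quad t_3=\frac{-\sigma_1+\sigma_2-\sigma_3}2,\quad t_4=\frac{-\sigma_1-\sigma_2+\sigma_3}2,$$
and $t_1\ge t_2\ge t_3\ge t_4$. The distance between two symmetric matrices is at least the Euclidean distance between their ordered spectra (the Hoffman-Wielandt inequality). So for $k\le3$ a nearest point of $S(\CC_k)$ is obtained by replacing $t_{k+1},\dots,t_4$ with their mean. The squared distance is $|M|^2-\frac43t_1^2$ for $k=1$, it is $\frac12(t_3-t_4)^2=\frac12(\sigma_2-\sigma_3)^2$ for $k=2$, and it is $0$ for $k\ge3$. Comparing with \eqref{Gamma} gives iii).
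\epf

\end{document}
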